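\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QV}{QV}
\newcommand{\bQV}{\overline{QV}}
\DeclareMathOperator*{\argmax}{arg\,max}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Policies under Restricted Information:\\
When Backward Recursion Works and What Replaces It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $V$-restricted policy selects each action from the earlier actions and a
prescribed summary of the history. Nordland and Holst state that backward
recursion finds the best such policy under a conditional mean independence
assumption. We show that this is false for three or more stages. The recursion
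is optimal under all treatment costs if and only if the assumption holds for
contrasts and the summaries have the Markov property. If the covariate sets used
at the different stages are totally ordered by inclusion, in any temporal order,
a reordered recursion is optimal with no assumption on the distribution. For
every other choice of sets, an optimal policy may fail to exist and is NP-hard
to find. For arbitrary sets, $m$ actions, $K\ge 64m\log m$ stages and
nonnegative utilities, we give an efficient algorithm that attains, up to
numerical precision, the fraction $(1+K(m-1))/m^K$ of the optimal value. Under
the Unique Games Conjecture this fraction is exactly optimal when
$K\equiv1\pmod m$. The same threshold follows for Max $K$-CSP over an alphabet
of size $m$.
\end{abstract}

\noindent\emph{Keywords:} policy learning, dynamic treatment regimes, imperfect
recall, approximation algorithms.

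\section{Introduction}

A treatment rule meant for practical use can seldom take the whole record of a
subject as input. Some covariates are costly to measure, some are not kept
between visits, and some must be left out on ethical grounds. This motivates
\emph{$V$-restricted policies}, whose action at stage $k$ depends only on the
earlier actions and a summary $V_k$ of the history (van der Laan and Luedtke
2014). They are usually learned by a backward recursion that regresses the
utility on $V_k$ one stage at a time. It is therefore important to know when
this recursion has the right target.

Theorem 3.1 of Nordland and Holst (2022), which underlies the multi-stage
learners of the R package \textbf{polle}, asserts that conditional mean
independence is enough. Their proof covers two stages. We show that the
assertion fails from three stages on, and we replace it by three results.
Theorem~\ref{thm:exact} gives a necessary and sufficient condition for the
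recursion to be optimal under all treatment costs. Theorem~\ref{thm:order}
removes the distributional assumption whenever the covariate sets are totally
ordered, and shows that this is possible for no other sets.
Theorem~\ref{thm:approx} determines how much of the optimal value can be secured
efficiently when nothing is assumed about the sets either.

Sakaguchi (2021, 2024) justifies backward induction over a constrained class by
assuming that the class contains the first-best rules, and shows that it can fail
otherwise. Lauritzen and Nilsson (2001) give a graphical condition under which
influence diagrams with limited memory can be solved stage by stage. Decision
problems with imperfect recall are NP-hard in general (Koller and Megiddo 1992).
Gimbert, Paul and Srivathsan (2025) simplify finite problems of this kind by
shuffling and recombining action sequences. Our reordering is close in spirit to
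theirs, and to the prescriptions of Nayyar, Mahajan and Teneketzis (2013). What
we add is an exact criterion in terms of the covariate sets, valid for continuous
and treatment-dependent covariates.

The approximation result is tied to the constraint satisfaction problem Max
$K$-CSP. For an alphabet of size $m$, Makarychev and Makarychev (2014) obtained
the ratio $\Omega(Km/m^K)$, following Charikar, Makarychev and Makarychev (2009).
For $m=2$, Makarychev (2026) recently reached $(1-o(1))K/2^K$ and Bakshi (2026)
reached $K/2^K$ for $K\ge10$, both building on Mulgund (2026). The hardness bound
for $m=2$ and odd $K$ is $(K+1)/2^K$ (De and Mossel 2013). We attain that bound
for large $K$, as well as its analogue for every $m$. To our knowledge, even the
leading constant was unknown for $m>2$.

Section~\ref{sec:concepts} explains the difficulty in a small example.
Section~\ref{sec:methods} gives the general setup and the results.
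Section~\ref{sec:examples} contains three examples, and
Section~\ref{sec:summary} lists what remains open. The proofs are in the
appendices.

\section{Concepts}\label{sec:concepts}

Backward recursion chooses a late rule so that it is best for the whole
population. That rule is only applied, however, to the subjects whom the earlier
rules send to it. If an earlier rule saw a covariate that is later unavailable,
its action carries information about that covariate, and the recursion ignores
this. Writing $U^a$ for the potential utility under the action sequence $a$,
Nordland and Holst (2022) assume
\begin{equation}\label{eq:NH}
\E\big[U^a\mid V_1,\dots,V_k^{\bar a_{k-1}}\big]
=\E\big[U^a\mid V_k^{\bar a_{k-1}}\big]\qquad\text{for all $a$ and $k$.}
\end{equation}
This makes the lost information useless for static action sequences. The
information may still tell us who will gain from a \emph{tailored} action later
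on.

Consider three stages with binary, completely randomized actions. Let $Z$ be
uniform on $\{0,1\}$, and let $\xi$ be an independent fair sign recorded before
stage 3. Put
\begin{equation}\label{eq:counter}
V_1=Z,\qquad V_2=\text{constant},\qquad V_3=(Z,\xi),\qquad
U^a=a_2a_3Z\xi+(1-a_2)/3 .
\end{equation}
Assumption \eqref{eq:NH} holds at $k=2$ because $\E[U^a\mid Z]=(1-a_2)/3$, and at
$k=3$ because $V_3$ determines $V_1$. After $a_2=1$ the recursion collects the
utility $\max(Z\xi,0)$, whose mean is $1/4$. It therefore chooses $a_2=0$ and
has value $1/3$, however ties are broken. The policy
\[
a_1=Z,\qquad a_2=a_1,\qquad a_3=I\{\xi=1\}
\]
is also $V$-restricted, and its value is
$\frac12\cdot\frac12+\frac12\cdot\frac13=\frac5{12}$. Thus \eqref{eq:NH} does not
imply that the recursion is optimal.

The example also suggests a remedy. Stage 2 knows less than stage 1, so its
response to each possible $a_1$ can be fixed in advance. If the stages are taken
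in the order $2,1,3$, nothing is ever forgotten.

\section{Setup and methods}\label{sec:methods}

\subsection{General multi-stage setup}

There are $K$ stages. The action set $\A_k$ of stage $k$ is finite and has at
least two elements. A \emph{path} is a sequence $a=(a_1,\dots,a_K)$, and a
\emph{node} of stage $k$ is a sequence $b=\bar a_{k-1}=(a_1,\dots,a_{k-1})$. We
write $bx$ for $b$ followed by the action $x$. Each path has a bounded potential
utility $U^a$. Each node has a potential summary $V^b=V_k^{\bar a_{k-1}}$, and we
put
\[
\overline V^b=\big(V_1,V_2^{a_1},\dots,V_k^{\bar a_{k-1}}\big).
\]

A $V$-restricted policy $d$, or simply a policy, consists of a measurable rule
$d(b,V^b)\in\A_k$ at every node. Let $U^d$ be its utility, and let $U^{b,d}$ be
the utility of starting with $b$ and then following $d$. A policy is
\emph{$V$-optimal} if it maximizes $\E[U^d]$. These values depend only on the
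joint law of the summaries and the utility along each separate path. Those laws
are identified under consistency, sequential randomization and positivity (Robins
1986), and we work with them directly.

Define $\QV^d(b,x)=\E[U^{bx,d}\mid V^b]$, which involves only the rules of later
stages. We say that $d$ \emph{solves the backward recursion} if, at every node,
\begin{equation}\label{eq:rec}
d(b,V^b)\in\argmax_x \QV^d(b,x)\qquad\text{almost surely.}
\end{equation}
A solution always exists.

\subsection{Backward recursion}

For one particular utility the recursion can be optimal by coincidence. We
therefore ask when it is optimal whatever the treatments cost. A \emph{cost} $c$
assigns a bounded measurable function $c(bx,\cdot)$ to each node $b$ and action
$x$. It changes the utility to
\[
U_c^a=U^a-\sum_{k=1}^K c\big(\bar a_k,V^{\bar a_{k-1}}\big).
\]
Consider the following two conditions.
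\begin{itemize}
\item[(C)] For every node $b$ and all paths $a,a'$ through $b$,
\[
\E[U^a-U^{a'}\mid \overline V^b]=\E[U^a-U^{a'}\mid V^b].
\]
\item[(M)] For every node of the form $bx$ and every bounded measurable $h$,
\[
\E[h(V^{bx})\mid \overline V^b]=\E[h(V^{bx})\mid V^b].
\]
\end{itemize}
The next result is proved in Appendix~\ref{app:exact}.

\begin{theorem}\label{thm:exact}
For any number of stages, the following are equivalent.
\begin{enumerate}
\item[(i)] Conditions (C) and (M) hold.
\item[(ii)] For every cost $c$, every solution of the backward recursion for
$U_c$ is $V$-optimal for $U_c$.
\item[(iii)] For every cost $c$, some solution of the backward recursion for
$U_c$ is $V$-optimal for $U_c$.
\end{enumerate}
\end{theorem}

Condition (C) is strictly weaker than \eqref{eq:NH}, since it lets forgotten
covariates be prognostic. Condition (M) is automatic for $K\le2$. Hence the
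theorem weakens the known two-stage assumption to a necessary one, and it
identifies the Markov property as the ingredient missing for $K\ge3$. Both
conditions hold in the \emph{nested} case, where $\overline V^b$ is a function of
$V^b$.

\subsection{Recursion in the order of information}

From now on every stage has the action set $\A=\{0,\dots,m-1\}$ with $m\ge2$.
There are finitely many real covariates $X_i$. Covariate $i$ is recorded just
before stage $t(i)$ and may depend on the actions $\bar a_{t(i)-1}$. A
\emph{design} is a choice of sets $S_k\subseteq\{i:t(i)\le k\}$, and it gives the
summaries $V_k=(X_i)_{i\in S_k}$. A \emph{law} is a joint distribution of the
potential covariates and bounded potential utilities. In statements about
computation, $K$, $m$ and the design are fixed. The input is then a \emph{finite
law}, given as a list of atoms with rational entries.

Call the design \emph{totally ordered} if any two of the sets $S_k$ are
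comparable under inclusion. For such a design, write $j\prec k$ if
$S_j\subsetneq S_k$, or if $S_j=S_k$ and $j<k$. List the stages as
$\sigma(1)\prec\dots\prec\sigma(K)$. The set
\[
J_k=\{j<k:\ k\prec j\}
\]
contains the earlier stages that are better informed than stage $k$. A
\emph{plan} for stage $k$ is a map $\varphi_k:\A^{J_k}\to\A$. A tuple $\varphi$
of plans determines a path $a(\varphi)$ through $a_k=\varphi_k(a_{J_k})$,
$k=1,\dots,K$.

The \emph{plan problem} is the following $K$-stage problem. At its $n$th stage
the action is the plan $\varphi_{\sigma(n)}$, and the summary is the value of
$V_{\sigma(n)}$ along $a(\varphi)$. The utility is $U^{a(\varphi)}$. We check in
Appendix~\ref{app:order} that each summary depends only on the plans already
chosen. The \emph{reordered recursion} has three steps.
\begin{enumerate}
\item Find a solution $\delta$ of \eqref{eq:rec} for the plan problem.
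\item For $n=1,\dots,K$, eliminate the earlier plans by substitution:
\[
p_{\sigma(n)}(v)=\delta\big((p_{\sigma(1)}(v),\dots,p_{\sigma(n-1)}(v)),\,v\big).
\]
Here each $p_j$ reads only the coordinates of $v$ that lie in $S_j$.
\item Return the policy $d(\bar a_{k-1},v)=p_k(v)(a_{J_k})$.
\end{enumerate}

\begin{theorem}\label{thm:order}
Fix any $K$, $m$ and design.
\begin{enumerate}
\item[(a)] If the design is totally ordered, the reordered recursion returns a
$V$-optimal policy for every law. For finite laws it runs in polynomial time.
\item[(b)] If the design is not totally ordered, there is a law with utilities in
$[0,2]$ that has no $V$-optimal policy. Moreover, finding a $V$-optimal policy
for finite laws is NP-hard.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:order}. If $S_1\subseteq\dots\subseteq S_K$,
plans are ordinary actions and we recover \eqref{eq:rec}. In general stage $k$
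has $m^{m^{|J_k|}}$ plans, regardless of the range of the covariates.

\subsection{Arbitrary designs}

By Theorem~\ref{thm:order}(b), an efficient method for general designs has to
settle for an approximation, unless $\mathrm P=\mathrm{NP}$. An algorithm has
\emph{ratio} $\alpha$ if, for every finite law with nonnegative utilities, the
expected value of its output is at least $\alpha\max_d\E[U^d]$. In the worst case
the backward recursion has ratio exactly $m/m^K$; see Section~\ref{sec:worst}.
Put
\[
N_K=1+K(m-1).
\]

\begin{theorem}\label{thm:approx}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] If $K\ge64m\log m$, then for every design there is a randomized
polynomial-time algorithm with ratio $N_K/m^K-\varepsilon$.
\item[(b)] Let $K\ge2$, and let $K'$ be the least integer with $K'\ge K$ and
$K'\equiv1\pmod m$. Suppose that each $S_k$ contains a covariate belonging to no
other $S_j$. Under the Unique Games Conjecture, it is NP-hard to approximate the
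optimal value within the ratio $N_{K'}/m^K+\varepsilon$.
\end{enumerate}
\end{theorem}

Part (a) is proved in Appendices~\ref{app:gauss} and~\ref{app:round}, and part
(b) in Appendix~\ref{app:hard}. The bounds coincide when $K\equiv1\pmod m$, and
they always agree within a factor $1+m/K$. The designs in (b) include the common
choice in which $V_k$ consists of baseline covariates and the covariates recorded
at stage $k$. A proof of the Unique Games Conjecture (Khot 2002) has been
announced by OpenAI (2026). It would make (b) unconditional, but we do not use
it.

The algorithm in (a) applies to any weighted family of conjunctions of $K$
conditions on variables with $m$ values. Every constraint on $K$ variables is a
disjoint union of such conjunctions, and the policy problem is a special case.
Hence both bounds also hold for Max $K$-CSP over an alphabet of size $m$.

\section{Examples}\label{sec:examples}

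\subsection{Three-stage problem}

In example \eqref{eq:counter}, condition (C) holds and (M) fails, because $V_1$
predicts $V_3$ given $V_2$. The design is totally ordered with $2\prec1\prec3$,
and $J_2=\{1\}$. Once stage 3 is optimized, the conditional value given $Z$ is
$Z/2$ for $a_2=1$ and $1/3$ for $a_2=0$. The two constant plans for stage 2 have
values $1/4$ and $1/3$. The plans $a_2=a_1$ and $a_2=1-a_1$ let stage 1 choose
$a_2$, and both have value $5/12$. By Theorem~\ref{thm:order}, this is the
optimum.

\subsection{Two-stage problem without an optimal policy}\label{sec:none}

Let $(T,T')$ be a random pair with equal marginal laws, and let $\xi$ be an
independent fair sign. Let $V_1=T$ if $\xi=1$ and $V_1=T'$ otherwise. Put
\[
V_2=(T,T'),\qquad U^a=1+\xi I\{a_1=a_2=1\}.
\]
Suppose that the first rule chooses $1$ on the set $B$, and that the second rule
then chooses $1$ on the set $B'$. The value is
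$1+\frac12\E[I_{B'}(T,T')\{I_B(T)-I_B(T')\}]$. Its maximum over $B'$ is
\begin{equation}\label{eq:cut}
1+\tfrac12\Prob(T\in B,\ T'\notin B)=1+\tfrac14\Prob\{I_B(T)\ne I_B(T')\}.
\end{equation}

Now let $T$ be uniform on $\R/\mathbb Z$ and $T'=T+\alpha$, with $\alpha$
irrational. Choose $n\ge1$ with $n\alpha$ close to $1/2$ modulo $1$, and take
$B=\{t:nt\bmod1<1/2\}$. This brings \eqref{eq:cut} arbitrarily close to $5/4$.
The value $5/4$ itself would require $I_B(t+\alpha)=1-I_B(t)$ almost everywhere.
Then $B$ would have measure $1/2$ and be invariant under rotation by $2\alpha$,
which contradicts ergodicity. So no $V$-optimal policy exists. Ergodic
obstructions of this type are known for equilibria in games (Simon 2003).

\subsection{Worst case of the backward recursion}\label{sec:worst}

Let the utilities be nonnegative, let $d$ solve \eqref{eq:rec}, and let $e$ be
any policy. At every node $\E[U^{b,d}]\ge\max_x\E[U^{bx,d}]$. Hence
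$\E[U^d]\ge\E[U^{b,d}]\ge\E[U^{b,e}]$ for each of the $m^{K-1}$ nodes $b$ of
stage $K$. Since $U^e\le\sum_bU^{b,e}$, we get $\E[U^d]\ge m^{1-K}\E[U^e]$.

To see that this is sharp, let $V_1,\dots,V_{K-1}$ be independent and uniform on
$\A$, and let $V_K$ be constant. Fix $\eta$ slightly above $m^{1-K}$. Put
$U^a=\eta$ if $a_K=0$, and $U^a=I\{a_k=V_k\text{ for all }k<K\}$ otherwise. The
recursion always chooses $a_K=0$ and has value $\eta$, whereas the optimal value
is $1$.

\section{Summary and discussion}\label{sec:summary}

Backward recursion over a restricted history is reliable under all treatment
costs exactly when (C) and (M) hold. An analyst who does not want to assume them
can choose totally ordered covariate sets and use the reordered recursion. For
any other design, even the existence of an optimal policy requires an assumption
on the law.

Some questions remain open. We have not determined the best ratio for
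$K<64m\log m$, and a factor of at most $1+m/K$ remains when
$K\not\equiv1\pmod m$. Our results concern the population problem. The plan
problem has the usual nested form, which makes it a natural target for doubly
robust learning, but we have not studied its estimation.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alon N, Naor A (2006). ``Approximating the Cut-Norm via Grothendieck's
Inequality.'' \emph{SIAM J. Comput.}, 35, 787--803.

Austrin P, Mossel E (2009). ``Approximation Resistant Predicates from Pairwise
Independence.'' \emph{Comput. Complexity}, 18, 249--271. arXiv:0802.2300.

Bakshi A (2026). ``On the Approximability of Boolean Max-$k$-CSP.''
arXiv:2608.05331.

Charikar M, Makarychev K, Makarychev Y (2009). ``Near-Optimal Algorithms for
Maximum Constraint Satisfaction Problems.'' \emph{ACM Trans. Algorithms}, 5(3).

De A, Mossel E (2013). ``Explicit Optimal Hardness via Gaussian Stability
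Results.'' \emph{ACM Trans. Comput. Theory}, 5(4).

Gimbert H, Paul S, Srivathsan B (2025). ``Simplifying Imperfect Recall Games.''
arXiv:2502.13933.

Kakade S, Langford J (2002). ``Approximately Optimal Approximate Reinforcement
Learning.'' \emph{Proc. ICML}, 267--274.

Karp RM (1972). ``Reducibility among Combinatorial Problems.'' In
\emph{Complexity of Computer Computations}, 85--103.

Khot S (2002). ``On the Power of Unique 2-Prover 1-Round Games.'' \emph{Proc.
STOC}, 767--775.

Koller D, Megiddo N (1992). ``The Complexity of Two-Person Zero-Sum Games in
Extensive Form.'' \emph{Games Econom. Behav.}, 4, 528--552.

Lauritzen SL, Nilsson D (2001). ``Representing and Solving Decision Problems with
Limited Information.'' \emph{Management Sci.}, 47, 1235--1251.

Makarychev K, Makarychev Y (2014). ``Approximation Algorithm for Non-Boolean
Max-$k$-CSP.'' \emph{Theory Comput.}, 10, 341--358.

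Makarychev Y (2026). ``Sharp Analysis of Gaussian Rounding for Boolean Max
$k$-CSP.'' arXiv:2608.07800.

Mossel E (2010). ``Gaussian Bounds for Noise Correlation of Functions.''
\emph{Geom. Funct. Anal.}, 19, 1713--1756.

Mulgund A (2026). ``Stochastic Domination of Gaussian Maxima: A Resolution of the
Weak Simplex Conjecture.'' arXiv:2607.14087.

Nakamura S, Tsuji H (2025). ``The Gaussian Correlation Inequality for Centered
Convex Sets and the Case of Equality.'' arXiv:2504.04337.

Nayyar A, Mahajan A, Teneketzis D (2013). ``Decentralized Stochastic Control with
Partial History Sharing: A Common Information Approach.'' \emph{IEEE Trans.
Automat. Control}, 58, 1644--1658.

Nordland A, Holst KK (2022). ``Policy Learning with the polle Package.''
arXiv:2212.02335.

OpenAI (2026). ``The Unique Games Theorem.'' Preprint, github.com/openai/math.

Pr\'ekopa A (1973). ``On Logarithmic Concave Measures and Functions.'' \emph{Acta
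Sci. Math. (Szeged)}, 34, 335--343.

Robins J (1986). ``A New Approach to Causal Inference in Mortality Studies with a
Sustained Exposure Period.'' \emph{Math. Modelling}, 7, 1393--1512.

Royen T (2014). ``A Simple Proof of the Gaussian Correlation Conjecture Extended
to Some Multivariate Gamma Distributions.'' \emph{Far East J. Theor. Stat.}, 48,
139--145.

Sakaguchi S (2021). ``Estimation of Optimal Dynamic Treatment Assignment Rules
under Policy Constraints.'' arXiv:2106.05031.

Sakaguchi S (2024). ``Policy Learning for Optimal Dynamic Treatment Regimes with
Observational Data.'' arXiv:2404.00221.

Simon RS (2003). ``Games of Incomplete Information, Ergodic Theory, and the
Measurability of Equilibria.'' \emph{Israel J. Math.}, 138, 73--92.

van der Laan MJ, Luedtke AR (2014). ``Targeted Learning of an Optimal Dynamic
Treatment, and Statistical Inference for Its Mean Outcome.'' Working paper, UC
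Berkeley.

\endgroup

\appendix

\section{Optimality of the backward recursion}\label{app:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Clearly (ii) implies (iii).

\emph{(i) implies (ii).} Fix a cost $c$ and a policy $d$. For a node $b$, let
$U_{c,b}$ be the utility with only the costs incurred at $b$ and later
subtracted. We claim that, for every action $x$ and every path $a$ through $b$,
\begin{equation}\label{eq:claim}
\E\big[U_{c,b}^{bx,d}-U^a\mid\overline V^b\big]\quad\text{is a function of }V^b .
\end{equation}
At stage $K$ this follows from (C). At an earlier stage, choose a path $a'$
through $bx$ and write
\[
U_{c,b}^{bx,d}-U^a=-c(bx,V^b)+(U^{a'}-U^a)
+\sum_y I\{d(bx,V^{bx})=y\}\big(U_{c,bx}^{bxy,d}-U^{a'}\big).
\]
By backward induction, the conditional mean of the sum given $\overline V^{bx}$
is a bounded function of $V^{bx}$. Conditioning on $\overline V^b$ and using (M)
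and (C) gives \eqref{eq:claim}.

Let $\bQV^d(b,x)=\E[U_c^{bx,d}\mid\overline V^b]$. Costs incurred before $b$
cancel in contrasts. So by \eqref{eq:claim} the contrasts
$\bQV^d(b,x)-\bQV^d(b,x')$ are functions of $V^b$, and they equal the contrasts
of $\QV^d$ for $U_c$. A solution $d$ of the recursion therefore also maximizes
$\bQV^d(b,\cdot)$ almost surely.

We conclude with the usual telescoping argument (Kakade and Langford 2002). Given
a policy $e$, let $e^{(k)}$ follow $e$ up to stage $k$ and $d$ afterwards. The
event $R_b$ that $e$ reaches $b$ is determined by $\overline V^b$. Summing over
the nodes of stage $k$,
\[
\E\big[U_c^{e^{(k)}}\big]-\E\big[U_c^{e^{(k-1)}}\big]
=\sum_b\E\Big[I_{R_b}\big\{\bQV^d(b,e(b,V^b))-\bQV^d(b,d(b,V^b))\big\}\Big]\le0 .
\]
Since $e^{(0)}=d$ and $e^{(K)}=e$, the policy $d$ is $V$-optimal.

\emph{(iii) implies (i).} Both conditions are trivial when $b$ is empty. Fix a
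node $b$ of stage $k\ge2$, paths $a,a'$ through $b$ with $k$th actions
$x\ne x'$, and a bounded measurable $h$. Put
\[
D=U^a-U^{a'}+h(V^{bx}),\qquad \tilde D=D-\E[D\mid V^b],
\]
omitting the term with $h$ if $k=K$. It suffices to show that
$\E[\tilde D\mid\overline V^b]=0$. Indeed, $h=0$ then gives (C) for such pairs,
and the remaining pairs follow by comparison with a third path. Subtracting the
case $h=0$ gives (M).

Suppose that $\E[\tilde D\mid\overline V^b]\neq0$. Measurable rectangles form a
generating $\pi$-system, so there are a set $B$ and an event
$R=\{V^{\bar b_{j-1}}\in B_j\text{ for all }j<k\}$ with
\[
\gamma=\E\big[\tilde D\,I_R\,I\{V^b\in B\}\big]\ne0 .
\]
We may take $\gamma>0$, because $\E[\tilde D I\{V^b\in B\}]=0$ and the complement
of $R$ is a finite disjoint union of events of the same form.

Set $c(bx,v)=\E[D\mid V^b=v]+\gamma/2$. If $k<K$, set $c(bxy,v)=-h(v)$ for all
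$y$. Set all other costs to zero, and then forbid the following actions:
\begin{itemize}
\item at the nodes of $a$ and $a'$ after $b$, every action that leaves the path;
\item at $b$, every action other than $x$ and $x'$;
\item at $\bar b_{j-1}$ for $j<k$, the action $b_j$ when the summary is outside
$B_j$, and every other action when it is in $B_j$.
\end{itemize}
An action of stage $j$ is forbidden by adding a constant $M_j$ to its cost. We
choose $M_K,\dots,M_1$ in this order, so large that every solution of the
recursion almost surely avoids forbidden actions. This is possible because some
action is always allowed, the utilities and later costs are bounded, and earlier
costs cancel in contrasts.

Almost surely, any solution reaches $b$ exactly on $R$, continues from $bx$ along
$a$, and continues from $bx'$ along $a'$. We have
$U_c^a-U_c^{a'}=\tilde D-\gamma/2$, whose conditional mean given $V^b$ is
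negative. So the solution chooses $x'$ at $b$. Changing this choice to $x$ on $B$
raises the value by $\E[(\tilde D-\gamma/2)I_RI\{V^b\in B\}]\ge\gamma/2$. No
solution is $V$-optimal, which contradicts (iii).
\end{proof}

\section{Totally ordered designs}\label{app:order}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
(a) Let $i\in S_k$ and $j<t(i)$. Then $i\notin S_j$, so $S_j\subsetneq S_k$ and
$j\prec k$. The value of $X_i$ along $a(\varphi)$ depends only on the plans
$\varphi_j$ with $j<t(i)$. Hence $V_k$ depends only on plans of stages
$j\prec k$, and the plan problem is well defined. It is nested, so $\delta$ is
optimal for it by Theorem~\ref{thm:exact}.

We compare the two problems at a fixed sample point. In either problem, a policy
produces the unique sequence of actions that obeys all of its rules. Write
$V_k^a$ for the value of $V_k$ along the path $a$.

Let $\varphi$ be the plans produced by $\delta$, and let $a=a(\varphi)$. By
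induction along $\prec$ we have $\varphi_k=p_k(V_k^a)$. Thus
$a_k=\varphi_k(a_{J_k})=d(\bar a_{k-1},V_k^a)$ for all $k$. So $a$ is the path
produced by $d$, and $U^d=U^\delta$.

Conversely, let $e$ be any policy. For a value $v$ of $V_k$, define a plan
$q_k(v)$ as follows. Given $a_{J_k}$, fill in the remaining actions $a_j$,
$j\le k$, in temporal order by the rules of $e$, and return $a_k$. This is
possible because $S_j\subseteq S_k$ whenever $j\le k$ and $j\notin J_k$. The maps
$q_k$ form a policy $q$ for the plan problem. Let $a$ be the path produced by
$e$, and put $\varphi_k=q_k(V_k^a)$. Then $\varphi_k(a_{J_k})=a_k$ for all $k$,
so $a(\varphi)=a$. Hence $\varphi$ obeys the rules of $q$, and $U^q=U^e$. It
follows that
\[
\E[U^e]=\E[U^q]\le\E[U^\delta]=\E[U^d].
\]
For a finite law, the recursion computes a fixed number of conditional
expectations, each by summing over the atoms.

(b) Take $j<k$, $i\in S_j\setminus S_k$ and $i'\in S_k\setminus S_j$. Let $X_i$
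and $X_{i'}$ be the summaries $V_1$ and $V_2$ of Section~\ref{sec:none}, with the
pair coded as one real number. Let all other covariates be constant, and put
\[
U^a=I\{a_l=0\text{ for all }l\ne j,k\}\,\big(1+\xi I\{a_j=a_k=1\}\big).
\]
Replacing the rules of the stages $l\ne j,k$ by $0$ never lowers the utility.
After this replacement we have the problem of Section~\ref{sec:none}, so the
irrational rotation gives a law without a $V$-optimal policy.

If instead $(T,T')$ is a uniformly chosen and uniformly oriented edge of a graph,
the last probability in \eqref{eq:cut} is the fraction of edges cut by $B$. A
$V$-optimal policy then yields a maximum cut, which is NP-hard to find (Karp
1972). This is the cut-norm reduction of Alon and Naor (2006).
\end{proof}

\section{A Gaussian inequality}\label{app:gauss}

We use two published results. Marginals of log-concave functions are log-concave
(Pr\'ekopa 1973). Symmetric convex sets satisfy
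$\Prob(g\in B_1\cap B_2)\ge\Prob(g\in B_1)\Prob(g\in B_2)$ for a centered
Gaussian vector $g$ (Royen 2014). Integrating over level sets and using
induction, the latter gives
\begin{equation}\label{eq:royen}
\E\prod_ih_i(g)\ge\prod_i\E h_i(g)
\end{equation}
for bounded even log-concave functions $h_i$. The doubling step below follows
Nakamura and Tsuji (2025) and Mulgund (2026). Bakshi (2026) proves a related
inequality for orthants.

\begin{lemma}\label{lem:gauss}
Let $G\sim\mathcal N(0,I_m)$ and $L>0$. Let $f_1,\dots,f_K:\R^m\to(0,\infty)$ be
bounded with $\E f_i(G)=1$. Suppose that $\log f_i$ is concave and
$\log f_i+\frac L2\|\cdot\|^2$ is convex, and put $y_i^*=\E[Gf_i(G)]$. Let
$g\sim\mathcal N(0,I_D)$, and let the $m\times D$ matrices $A_i$ each have
orthonormal rows. For any $o_i\in\R^m$ and $\mu\in\R^D$, with $y_i=o_i+A_i\mu$,
\begin{equation}\label{eq:gauss}
\log\E\prod_if_i(A_ig+o_i)\ \ge\ -\frac{\|\mu\|^2}2
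+\sum_i\Big\{\langle y_i^*,y_i\rangle-\frac{\|y_i^*\|^2}2
-\frac L2\|y_i-y_i^*\|^2\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{eq:gauss} with an additive error. Shifting $g$ by $\mu$ and
applying Jensen's inequality shows that the left side is at least
\[
-\|\mu\|^2/2+\sum_i\E\log f_i(G+y_i).
\]
Drop the index $i$ and write $\ell=\log f$. By the assumptions, $\ell$ has a
Lipschitz gradient. Let $X$ be independent of $G$, with density $f$ relative to
$\mathcal N(0,I_m)$. Its mean is $y^*$; let $v$ be the trace of its covariance.
Gaussian integration by parts gives
\[
\E\nabla\ell(X)=y^*,\qquad
\E\langle\nabla\ell(X),X\rangle=\|y^*\|^2+v-m .
\]
Jensen's inequality applied to
$\E e^{\langle y^*,X\rangle-\ell(X)}=e^{\|y^*\|^2/2}$ gives
$\E\ell(X)\ge\|y^*\|^2/2$. Now take expectations in
\[
\ell(G+y)\ge\ell(X)+\langle\nabla\ell(X),G+y-X\rangle-\tfrac L2\|G+y-X\|^2 .
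\]
We find that $\E\ell(G+y)$ is at least the term in braces in \eqref{eq:gauss}
minus $v-m+\frac L2(m+v)$. Thus \eqref{eq:gauss} holds up to an error $C_0$ that
depends only on $L$, $m$ and the traces $v_i$.

To remove the error, define
\[
\tilde f_i(w)=\E\Big[f_i\Big(\frac{w+G}{\sqrt2}\Big)
f_i\Big(\frac{w-G}{\sqrt2}\Big)\Big].
\]
This is the relative density of $(X_i+X_i')/\sqrt2$, where $X_i'$ is an
independent copy of $X_i$. It has mean $\sqrt2y_i^*$ and the same trace $v_i$. It
is bounded, and it is log-concave by Pr\'ekopa's theorem. Also
$\tilde f_i(w)e^{L\|w\|^2/2}$ is a mixture of log-convex functions, and hence is
log-convex. So the $\tilde f_i$ satisfy the assumptions with the same $L$.

Let $g'$ be an independent copy of $g$, and put $w_i=A_ig+\sqrt2o_i$. The vectors
$(g\pm g')/\sqrt2$ are independent standard Gaussians, so
\[
\Big(\E\prod_if_i(A_ig+o_i)\Big)^2
=\E\prod_if_i\Big(\frac{w_i+A_ig'}{\sqrt2}\Big)
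f_i\Big(\frac{w_i-A_ig'}{\sqrt2}\Big)
\ge\E\prod_i\tilde f_i(w_i).
\]
The last step applies \eqref{eq:royen} in $g'$ for fixed $g$. Multiplying $\mu$,
$o_i$ and $y_i^*$ by $\sqrt2$ doubles the right side of \eqref{eq:gauss}, while
$C_0$ is unchanged. After $n$ doublings, the first part of the proof therefore
gives \eqref{eq:gauss} with error $2^{-n}C_0$. Let $n\to\infty$.
\end{proof}

\section{The approximation algorithm}\label{app:round}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(a)]
Write $N=N_K$ and $\rho=1-1/m$. We have $N\ge32m^2\log m$ and
$1+\log(32m^2\log m)\le8\log m$. Since $s/(1+\log s)$ increases for $s\ge1$,
\begin{equation}\label{eq:large}
4m^2(1+\log N)\le N .
\end{equation}

\emph{Relaxation.} Introduce a variable $i=(b,v)$ with values in $\A$ for each
node $b$ and each value $v$ of $V^b$. A policy is an assignment to these
variables. For each path $a$ and each attained sequence of summaries
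$v_1,\dots,v_K$ along it, introduce a clause $C$. It requires the value $a_k$ for
the variable $(\bar a_{k-1},v_k)$, $k=1,\dots,K$, and has weight
\[
w_C=\E\big[U^aI\{\overline V^{\bar a_{K-1}}=(v_1,\dots,v_K)\}\big]\ge0 .
\]
The value of a policy is the total weight of the clauses that it satisfies. Write
$C_i$ for the value that $C$ requires of its variable $i$.

We use a version of the semidefinite program of Makarychev and Makarychev (2014).
It has a unit vector $u_0$ and, for each $i$, pairwise orthogonal vectors
$u_{i,x}$, $x\in\A$, with sum $u_0$. For each clause it has a vector $z_C$ with
\[
\langle z_C,u_{i,x}\rangle=\|z_C\|^2I\{x=C_i\}
\qquad\text{for the variables $i$ of $C$.}
\]
The objective is to maximize $\sum_Cw_C\|z_C\|^2$. Each policy gives a feasible
solution of the same value, with all vectors equal to $0$ or $u_0$.

Put $r_{i,x}=\sqrt m\|u_{i,x}\|$, so that $\|r_i\|^2=m$. Let $A_i$ have the rows
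$u_{i,x}/\|u_{i,x}\|$. If $u_{i,x}=0$, use instead a new unit vector orthogonal
to all the others. Then $A_iu_0=r_i/\sqrt m$.

\emph{Rounding.} For $\beta>0$ and $y\in\R^m$, define
\[
s_x(y)=\frac{e^{\beta y_x}}{\sum_je^{\beta y_j}},\qquad f_x=ms_x .
\]
Then $\E f_x(G)=1$. The Hessian of $\log f_x$ is
$-\beta^2(\operatorname{diag}(s)-ss^\top)$, and
$0\preceq\operatorname{diag}(s)-ss^\top\preceq\frac12I$. So
Lemma~\ref{lem:gauss} applies with $L=\beta^2/2$. By symmetry and integration by
parts,
\[
\E[Gf_x(G)]=\E\nabla f_x(G)=\theta\,(e_x-\one/m),\qquad
\theta=\beta\,\{1-\E\|s(G)\|^2\}/\rho,
\]
where $e_x$ is a coordinate vector. The map $s$ is $(\beta/2)$-Lipschitz and is
invariant under shifts along $\one$. Hence
$\E\|s(G)-\one/m\|^2\le\beta^2(m-1)/4$, and so $\theta\ge\beta(1-m\beta^2/4)$. At
$\beta^2=4m/N$, \eqref{eq:large} gives $\theta\ge3\beta/4$ and
$\theta^2>2m/N$. By continuity we can fix $\beta$ with
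\[
\theta^2=2m/N,\qquad L\le2m/N .
\]
The algorithm draws a standard Gaussian vector $g$. Independently for each $i$,
it then assigns the value $x$ with probability $s_x(A_ig+\theta r_i)$.

\emph{Analysis of one clause.} Fix $C$, and write $z=z_C$, $p=\|z\|^2$ and
$\lambda=Np$. The clause is satisfied with probability $m^{-K}\Pi$, where
\[
\Pi=\E\prod_{i}f_{C_i}(A_ig+\theta r_i)
\]
and the product is over the $K$ variables of $C$. We prove that $\Pi\ge\lambda$.
We may assume $p>0$. The constraints give $\langle z,u_0\rangle=p$, so $p\le1$.
Set
\[
t=\min\{\sqrt\lambda,\ 1+\log N\},\qquad
\mu=\frac{\theta t}{p\sqrt m}\,z+\theta\sqrt m\,(t\rho-1)\,u_0 .
\]
Equivalently,
$\mu=\frac{\theta t}{p\sqrt m}(z-pu_0)+\theta\sqrt m(t-1)u_0$. The two terms are
orthogonal, and $\|z-pu_0\|^2=p(1-p)$. Therefore
\begin{equation}\label{eq:cost}
\frac{\|\mu\|^2}2=t^2\Big(\frac1\lambda-\frac1N\Big)+\frac{m^2}N(t-1)^2 .
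\end{equation}

Consider a variable $i$ of $C$, and write $x=C_i$ and $r=r_i$. Since
$A_iz=p\sqrt m\,e_x/r_x$, we have
\[
\theta r+A_i\mu=\theta t\,(e_x/r_x+\rho r).
\]
The function $f_x$ increases in coordinate $x$ and is invariant under shifts
along $\one$. Also $1/r_x\ge2-r_x$. Without increasing $\Pi$, we may therefore
replace the offset $\theta r$ by an offset $o_i$ for which
\[
y_i=o_i+A_i\mu=\theta t\{(2-r_x)e_x+\rho r-\one\}=ty^*+\theta t\eta .
\]
Here $y^*=\theta(e_x-\one/m)$, $\Delta=r-\one$ and
$\eta=\rho\Delta-\Delta_xe_x$. The identity $\|r\|^2=m$ gives
$\sum_j\Delta_j=-\|\Delta\|^2/2$. Hence
\[
\|y^*\|^2=\theta^2\rho,\qquad
\langle e_x-\one/m,\eta\rangle=\frac{\rho\|\Delta\|^2}{2m},\qquad
\|\eta\|\le\rho\|\Delta\| .
\]
Using $\frac12\|y_i-y^*\|^2\le(t-1)^2\|y^*\|^2+\theta^2t^2\|\eta\|^2$, the term
in braces in \eqref{eq:gauss} is at least
\[
\theta^2\rho\Big\{t-\frac12-L(t-1)^2\Big\}
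+\theta^2\rho t\|\Delta\|^2\Big\{\frac1{2m}-L\rho t\Big\}.
\]
The second summand is nonnegative, because $2mLt\le4m^2t/N\le1$ by
\eqref{eq:large}.

Now $K\theta^2\rho=2(1-1/N)$. Lemma~\ref{lem:gauss} and \eqref{eq:cost} give
\begin{align*}
\log\Pi&\ge\Big(1-\frac1N\Big)\{2t-1-2L(t-1)^2\}
-t^2\Big(\frac1\lambda-\frac1N\Big)-\frac{m^2}N(t-1)^2\\
&\ge2t-1-\frac{t^2}\lambda-\Big(2L+\frac{m^2}N\Big)(t-1)^2\\
&\ge2(t-1)-\frac{(t-1)^2}{\max(t,1)} .
\end{align*}
The last line uses $t^2\le\lambda$, the bound $2L+m^2/N\le3m^2/N$, and
\eqref{eq:large}. If $t=1+\log N$, it is at least $t-1=\log N\ge\log\lambda$. If
$t=\sqrt\lambda$, it is at least $2\log t=\log\lambda$, because
\[
t-1-\log t=\int_1^t\frac{u-1}{u}\,du\ge\frac{(t-1)^2}{2\max(t,1)} .
\]
So each clause is satisfied with probability at least $Nm^{-K}\|z_C\|^2$. Summing
with the weights $w_C$ gives the ratio $N/m^K$.

The loss of $\varepsilon$ covers the finite precision of the semidefinite
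solution and of the sampling. The data of one clause range over a compact set in
bounded dimension, on which $\Pi$ and $\lambda$ are continuous. The total error
is thus an arbitrarily small multiple of $\sum_Cw_C\le m^K\max_d\E[U^d]$.
\end{proof}

\section{Hardness of approximation}\label{app:hard}

A unique game is a distribution on the edges $(u,v)$ of a bipartite graph, with a
permutation $\pi_{uv}$ of $\{1,\dots,n\}$ on each edge. A labelling $\Lambda$
satisfies the edge if $\Lambda(v)=\pi_{uv}(\Lambda(u))$. The value of the game is
the largest probability of a satisfied edge. The Unique Games Conjecture states
that for each $\gamma>0$ there is an $n$ for which it is NP-hard to distinguish
value at least $1-\gamma$ from value at most $\gamma$.

Identify $\A$ with $\mathbb Z_m$. For $F:\A^n\to[0,1]$ with Efron--Stein
components $F_S$ under the uniform law, let
$\operatorname{Inf}_l^{\le D}(F)=\sum_{S\ni l,\,|S|\le D}\E[F_S^2]$. These
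influences are convex in $F$, each is at most $1$, and their sum over $l$ is at
most $D$. We need the following special case of Theorem 6.6 and Lemma 6.9 of
Mossel (2010), in the form stated by Austrin and Mossel (2009).

\begin{lemma}\label{lem:mossel}
Let $\nu$ be a pairwise independent law on $\A^K$ with uniform marginals and full
support. For every $\kappa>0$ there are $\tau>0$ and $D$, independent of $n$,
with the following property. Let $z_1,\dots,z_K$ be the rows of a $K\times n$
matrix whose columns are independent with law $\nu$. If
$F_1,\dots,F_K:\A^n\to[0,1]$ satisfy $\operatorname{Inf}_l^{\le D}(F_k)<\tau$ for
all $l$ and $k$, then $|\E\prod_kF_k(z_k)-\prod_k\E F_k(z_k)|\le\kappa$.
\end{lemma}

The reduction below adapts that of Austrin and Mossel (2009). It uses a pairwise
independent law with a large atom, as do De and Mossel (2013) and an argument of
H{\aa}stad reported by Makarychev and Makarychev (2014). The additional point
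here is that seeing the earlier actions does not help the later rules.

\begin{proof}[Proof of Theorem~\ref{thm:approx}(b)]
Let $p=1/N_{K'}$ and $r=(K'-1)/m$. Draw a vector in $\A^{K'}$ as follows. With
probability $p$ it is zero. Otherwise a uniformly chosen set of $r$ coordinates
is zero, and the rest are independent and uniform on $\A\setminus\{0\}$. A given
coordinate and a given pair of coordinates vanish with probabilities
\[
p+(1-p)\frac r{K'}=\frac1m,\qquad
p+(1-p)\frac{r(r-1)}{K'(K'-1)}=\frac1{m^2}.
\]
So the coordinates are uniform and pairwise independent. Keep the first $K$ of
them, and mix their law with the uniform law, giving the latter a small rational
weight $\kappa>0$. The resulting law $\nu$ satisfies the assumptions of
Lemma~\ref{lem:mossel}, and $\nu(0)\ge(1-\kappa)p$.

Given a unique game, draw $u$ from its marginal law. Given $u$, draw $K$
independent edges $(u,v_k)$. Independently, draw $z_1,\dots,z_K$ as in
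Lemma~\ref{lem:mossel} and a uniform $\xi\in\A^K$. For $y\in\A^n$, define
$\pi y$ by $(\pi y)_{\pi(l)}=y_l$. Let the covariate seen only by stage $k$
encode
\[
\big(v_k,\ \pi_{uv_k}(z_k+\xi_k\one)\big),
\]
let all other covariates be constant, and put $U^a=I\{a=\xi\}$. This finite law
has polynomial size.

Suppose that a labelling $\Lambda$ has value at least $1-\gamma$. Use the rule
$(v,y)\mapsto y_{\Lambda(v)}$ at every node. If all $K$ edges are satisfied, the
actions equal $\xi$ plus column $\Lambda(u)$ of the matrix. So the optimal value
is at least $(1-K\gamma)(1-\kappa)p$.

Suppose instead that the game has value at most $\gamma$, and let $d$ be any
policy. Define
\[
F^v_{a,k}(y)=I\{d(\bar a_{k-1},(v,y))=a_k\},\qquad
F^u_{a,k}(y)=\E\big[F^v_{a,k}(\pi_{uv}y)\mid u\big].
\]
Then
\[
\E[U^d\mid u]=m^{-K}\sum_a\E\prod_kF^u_{a,k}(z_k+a_k\one).
\]
Call $u$ \emph{bad} if $\operatorname{Inf}^{\le D}_l(F^u_{a,k})\ge\tau$ for some
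$a$, $k$ and $l$. Shifts change neither means nor influences. If $u$ is not bad,
Lemma~\ref{lem:mossel} therefore gives
\[
\E[U^d\mid u]\le m^{-K}\sum_a\prod_k\E F^u_{a,k}(z_k)+\kappa=m^{-K}+\kappa .
\]
For the equality, note that $F^u_{a,k}$ depends on $a$ only through $\bar a_k$
and sums to $1$ over $a_k$. We can thus sum over $a_K,\dots,a_1$ in turn.

It remains to show that bad vertices are rare. Label each bad $u$ by a coordinate
$l$ that witnesses its badness. Label each $v$ at random from the list of
coordinates having influence at least $\tau/2$ on some $F^v_{a,k}$, and
arbitrarily if the list is empty. Each list has at most $2DKm^K/\tau$ entries. By
convexity, for a bad $u$ the coordinate $\pi_{uv}(l)$ is on the list of $v$ with
conditional probability at least $\tau/2$. Hence
\[
\Prob(u\text{ is bad})\cdot\frac{\tau^2}{4DKm^K}\le\gamma .
\]
For $\gamma$ small enough, $\E[U^d]\le m^{-K}+2\kappa$ for every policy $d$. As
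$\kappa$ and $\gamma$ tend to zero, the ratio between the bounds in the two cases
tends to $m^{-K}/p=N_{K'}/m^K$.
\end{proof}

\end{document}
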